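\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}

\title[Realizing rational inner Agler class functions]{A short proof of the realization theorem for rational inner functions in the Schur-Agler class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Knese proved that a rational inner function in the Schur-Agler class
of the polydisk has a polynomial sums of squares decomposition and a
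finite dimensional unitary realization, with explicit bounds on
degrees and dimensions.  We give a short proof by linear algebra,
directly from von Neumann's inequality and without Agler's theorem.
One finite dimensional separation produces the decomposition together
with its bounds, and one weighted sum of Taylor coefficients shows that
all other decompositions obey the same degree bounds.
\end{abstract}

\maketitle

\section{Prologue}

Write $\D$ for the open unit disk and $\T$ for its boundary.  By a
\emph{rational inner function} on $\D^n$ we mean a quotient $f=q/p$ of
polynomials such that $p$ does not vanish in $\D^n$ and $|q|=|p|$ on
$\T^n$.  If $p=\sum p_\al z^\al$ and $q=\sum q_\al z^\al$, integration
over $\T^n$ gives
\begin{equation} \label{balance}
\sum_\al |p_\al|^2 = \sum_\al |q_\al|^2.
\end{equation}
This is the only consequence of being inner that we shall need.

An example shows why it should be enough.  For $p=2-z_1-z_2$ and
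$q=2z_1z_2-z_1-z_2$ one has the familiar identity
\[
|p|^2-|q|^2 = 2(1-|z_1|^2)|1-z_2|^2 + 2(1-|z_2|^2)|1-z_1|^2 .
\]
Think of $|p_\al|^2-|q_\al|^2$ as an amount of mass supplied at the
lattice point $\al$.  Four units are supplied at $(0,0)$ and four are
removed at $(1,1)$.  A term $c(1-|z_j|^2)|z^\al|^2$ in the expansion of
the right side carries $c$ units from $\al$ one step forward in the
$j$-th direction.  Here two units travel along each edge of the unit
square.

Any identity of this kind gives such a flow, in any number of
variables.  Mass only moves forward, so mass that left the box
containing the exponents of $p$ and $q$ could never come back.  By
\eqref{balance} there is none to spare, and so none leaves.  It should
therefore cost nothing to discard all monomials outside the box from
the start, which leaves a problem about matrices.  Section
\ref{sec:proof} carries this out.

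\section{Introduction}

We begin with the terminology.  For multi-indices, $\al\leq d$ means
$\al_i\leq d_i$ for every $i$, $|\al|=\sum \al_i$, and $e_j$ is the
$j$-th coordinate vector.  A polynomial has \emph{multidegree at most
$d$} if all its exponents satisfy $\al \leq d$.

\begin{definition}
A holomorphic function $f$ on $\D^n$ belongs to the \emph{Schur-Agler
class}, or \emph{Agler class}, if it obeys von Neumann's inequality
$\|f(T)\|\leq 1$ whenever $T_1,\dots,T_n$ are commuting Hilbert space
operators of norm less than one.  Here $f(T)$ is defined by the Taylor
series of $f$.
\end{definition}

\begin{definition}
A \emph{transfer function realization} of $f$ consists of a Hilbert
space $\mcH=\mcH_1\oplus\dots\oplus\mcH_n$ and an isometry
$U=\left[\begin{smallmatrix} A&B\\ C&D\end{smallmatrix}\right]$ of
$\C\oplus\mcH$ for which
\begin{equation} \label{realized}
f(z)=A+BE(z)(I-DE(z))^{-1}C, \qquad z\in\D^n,
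\end{equation}
where $E(z)=z_1I_{\mcH_1}\oplus\dots\oplus z_nI_{\mcH_n}$.  Its
\emph{size} is $\dim\mcH$.  When the size is finite, $U$ is a unitary
matrix.
\end{definition}

Agler's theorem \cite{jA90} says that the Agler class consists of the
functions having a realization, in general of infinite size.  For
$n=2$, a rational inner function of multidegree $(d_1,d_2)$ has one
with $\dim\mcH_j\leq d_j$ \cite{aK89}; see also \cite{CW99} and
\cite{BSV05}.  What survives in $n$ variables was determined in
Theorems 2.9--2.11 of \cite{gK11}, which are the three theorems below.

\begin{theorem}[\cite{gK11}] \label{main}
Suppose the rational inner function $f=q/p$ on $\D^n$ is in the Agler
class.
\begin{enumerate}
\item There are finitely many polynomials $A_{j,k}$ with
\begin{equation} \label{sos}
|p(z)|^2-|q(z)|^2=\sum_{j=1}^n(1-|z_j|^2)\sum_{k=1}^{N_j}|A_{j,k}(z)|^2 .
\end{equation}
\item The function $f$ has a realization of finite size.
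\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{gK11}] \label{bounds}
In Theorem \ref{main}, let $p$ and $q$ have multidegree at most $d$,
and put $M_j=d_j\prod_{i\ne j}(d_i+1)$.
\begin{enumerate}
\item In every decomposition \eqref{sos}, $A_{j,k}$ has multidegree at
most $d-e_j$.  One can take $N_j\leq M_j$ for all $j$.
\item There is a realization with $\dim\mcH_j\leq M_j$ for all $j$,
and so of size at most $M_1+\dots+M_n$.
\end{enumerate}
\end{theorem}

The two variable bound $\dim\mcH_j\leq d_j$ fails when $n=3$.

\begin{theorem}[\cite{gK11}, \cite{BK13}] \label{example}
The rational inner function
\[
f(z)=\frac{3z_1z_2z_3-z_1z_2-z_2z_3-z_1z_3}{3-z_1-z_2-z_3}
\]
belongs to the Agler class, and the finite sizes of its realizations
are exactly the integers $N\geq 6$.
\end{theorem}

Size $9$ and the lower bound $6$ are in \cite{gK11}.  That $6$ is
attained was observed in \cite{BK13}, and an explicit unitary with
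cyclic symmetry is given in \cite{KS26}.

Knese's proof of Theorems \ref{main} and \ref{bounds} has four stages.
Agler's theorem supplies positive kernels.  Reproducing kernel theory
factors them holomorphically.  Restriction to the disks $t\mapsto
t\mu$, $\mu\in\T^n$, as in \cite{CW99}, bounds the total degree of the
factors.  Finally, that bound is applied again after substituting
$z_j^m$ for $z_j$, and $m\to\infty$ gives the multidegree.  The later
treatments of matrix valued functions in \cite{BKV14}, \cite{GKVW17}
and \cite[Section 7]{gK21} also start from an Agler decomposition and
then prove that its terms are polynomial.

Our proof uses none of these four stages.  Its tools are Parseval's
identity, the spectral theorem for matrices, and separation of convex
sets in a finite dimensional space.  The decomposition is polynomial,
with the right multidegree and number of terms, as soon as it is
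constructed.

Several ingredients are borrowed.  Separating a cone in order to
produce commuting contractions is Agler's idea.  The closest earlier
work is \cite{gK25}, which builds on \cite{EPP00} and applies this idea
to nilpotent matrices.  For general functions it obtains a sums of
squares formula valid modulo terms of high order.  Describing operator
tuples by quadratic forms on polynomials, as we do, is also the
viewpoint of \cite{HW26}.  The flow in the Prologue is the energy
balance of conservative multidimensional systems (compare
\cite{BSV05}), and Claim \ref{lurking} is the standard lurking isometry
argument.  The two steps we have not seen elsewhere are the use of
\eqref{balance} to show that truncation causes no error (Claim
\ref{exist}) and the choice of weights in Claim \ref{every}.

\section{Proof of Theorems \ref{main} and \ref{bounds}} \label{sec:proof}

Throughout, $f=q/p$ is rational inner and $p,q$ have multidegree at
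most $d$.

\begin{claim} \label{lurking}
A decomposition \eqref{sos} yields a realization with
$\dim\mcH_j=N_j$.  Conversely, any realization yields holomorphic
functions $F_j:\D^n\to\mcH_j$ with
\begin{equation} \label{holsos}
|p(z)|^2-|q(z)|^2=\sum_{j=1}^n(1-|z_j|^2)\|F_j(z)\|^2 .
\end{equation}
\end{claim}

\begin{proof}
Given \eqref{sos}, let $\mcH_j=\C^{N_j}$ and let $F$ be the column of
all the $A_{j,k}$.  Then \eqref{sos} says that the vector polynomials
$u=(p,EF)$ and $v=(q,F)$ satisfy $\|u(z)\|^2=\|v(z)\|^2$.  Comparing
coefficients of $z^\al\bar z^\beta$ gives
$\ip{u_\al}{u_\beta}=\ip{v_\al}{v_\beta}$, so some unitary matrix $U$
sends each $u_\al$ to $v_\al$.  In block form,
\begin{equation} \label{system}
Ap+BEF=q, \qquad Cp+DEF=F.
\end{equation}
Since $\|DE(z)\|<1$ on $\D^n$, the second equation gives
$F=p\,(I-DE)^{-1}C$, and the first then becomes \eqref{realized}.

Conversely, given a realization, $F=p\,(I-DE)^{-1}C$ satisfies
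\eqref{system}.  As $U$ is isometric, its components satisfy
\eqref{holsos}.
\end{proof}

The next claim is the main step.

\begin{claim} \label{exist}
If $f$ is in the Agler class, then \eqref{sos} holds with $A_{j,k}$ of
multidegree at most $d-e_j$ and with $N_j\leq M_j$.
\end{claim}

\begin{proof}
Let $\mcP$ be the space of polynomials of multidegree at most $d$, with
the monomials as an orthonormal basis.  Let $S_j:\mcP\to\mcP$ multiply
by $z_j$ and then delete the terms that fall outside $\mcP$.  These
operators commute and are nilpotent.  Moreover $f(S)p$ is the
truncation to $\mcP$ of the power series $fp=q$, so
\[
f(S)p=q .
\]

Let $\mcS$ be the real space of self-adjoint operators on $\mcP$, and
write $G[u]=\ip{Gu}{u}$.  Consider the linear map
$L:\mcS\to\R\times\mcS^n$,
\[
L(G)=\bigl(G[q]-G[p],\ G-S_1^*GS_1,\ \dots,\ G-S_n^*GS_n\bigr).
\]
The entries of $L(G)$ cannot all be positive definite.  Indeed, if the
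last $n$ are, then $G$ is positive definite, because the chain
$G>S_1^*GS_1\geq S_1^{*2}GS_1^2\geq\cdots$ ends at $0$.  For the
Hilbert space norm $G[u]^{1/2}$ on $\mcP$, each $S_j$ has norm less
than one.  Von Neumann's inequality now gives
$G[q]=G[f(S)p]\leq G[p]$.

Thus the range of $L$ is a subspace that misses the open convex cone of
positive definite tuples.  Some nonzero linear functional
\[
(s,Y_1,\dots,Y_n)\mapsto ts+\sum_j\operatorname{tr}(X_jY_j),
\qquad t\in\R,\ X_j\in\mcS,
\]
therefore vanishes on the range and is nonnegative on the cone.  The
latter forces $t\geq0$ and $X_j\geq0$.  Write
$X_j=\sum_{k=1}^{N_j}\ip{\,\cdot\,}{A_{j,k}}A_{j,k}$ with
$A_{j,1},\dots,A_{j,N_j}\in\mcP$ linearly independent.  Vanishing on
the range means that
\begin{equation} \label{key}
t\bigl(G[p]-G[q]\bigr)=\sum_{j,k}\bigl(G[A_{j,k}]-G[S_jA_{j,k}]\bigr)
\quad\text{for all } G\in\mcS .
\end{equation}
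We make two choices of $G$.

First take $G=I$.  The left side of \eqref{key} is zero by
\eqref{balance}.  On the right, $\|A_{j,k}\|^2-\|S_jA_{j,k}\|^2$ is the
squared norm of the part of $z_jA_{j,k}$ that was deleted.  So nothing
was deleted: $S_jA_{j,k}=z_jA_{j,k}$, and $A_{j,k}$ has multidegree at
most $d-e_j$.  Such polynomials form a space of dimension $M_j$, whence
$N_j\leq M_j$.

Next fix $z$ and take the rank one $G$ with $G[u]=|u(z)|^2$.  Then
\eqref{key} reads
\[
t\bigl(|p(z)|^2-|q(z)|^2\bigr)=\sum_{j,k}(1-|z_j|^2)|A_{j,k}(z)|^2 .
\]
If $t$ were zero, every $A_{j,k}$ would vanish on $\D^n$ and the
functional would be zero.  Hence $t>0$, and dividing by $t$ gives
\eqref{sos}.
\end{proof}

Claims \ref{lurking} and \ref{exist} prove Theorem \ref{main} and all
of Theorem \ref{bounds} except the assertion about \emph{every}
decomposition.  That assertion is the case
$F_j=(A_{j,1},\dots,A_{j,N_j})$ of our last claim.

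\begin{claim} \label{every}
If $F_1,\dots,F_n$ are Hilbert space valued holomorphic functions on
$\D^n$ satisfying \eqref{holsos}, then $F_j$ is a polynomial of
multidegree at most $d-e_j$.
\end{claim}

\begin{proof}
Write $F_j=\sum F_{j,\al}z^\al$, with $F_{j,\al}=0$ if $\al$ has a
negative entry.  The coefficients of $z^\al\bar z^\al$ in
\eqref{holsos} satisfy
\[
|p_\al|^2-|q_\al|^2=\sum_j\bigl(\|F_{j,\al}\|^2-\|F_{j,\al-e_j}\|^2\bigr).
\]
Let $w_\al=1$ for $\al\leq d$ and $w_\al=2^{-|\al|}$ otherwise.
Multiply by $w_\al$ and sum over $\al$.  The sums converge absolutely,
by Parseval's identity on the torus of radius $2^{-1/2}$.  By
\eqref{balance} the result is
\[
0=\sum_{j,\al}(w_\al-w_{\al+e_j})\,\|F_{j,\al}\|^2 .
\]
The factor $w_\al-w_{\al+e_j}$ is zero if $\al+e_j\leq d$ and strictly
positive otherwise.  So $F_{j,\al}=0$ unless $\al\leq d-e_j$.
\end{proof}

The proof of Theorems \ref{main} and \ref{bounds} is complete.

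\begin{remark}
A reader willing to quote Agler's theorem, as the earlier proofs do,
can skip Claim \ref{exist}.  That theorem gives a realization, hence
\eqref{holsos}.  By Claim \ref{every} the values of $F_j$ span a space
of dimension at most $M_j$, and the coordinates of $F_j$ in an
orthonormal basis of that space are the required $A_{j,k}$.
\end{remark}

\begin{remark} \label{converse}
It is well known that \eqref{sos} in turn puts $f$ in the Agler class.
For commuting strict contractions $T$, replace $z^\al\bar z^\beta$ by
$T^\al T^{*\beta}$ in \eqref{sos} to get
\[
p(T)p(T)^*-q(T)q(T)^*=\sum_{j,k}A_{j,k}(T)(I-T_jT_j^*)A_{j,k}(T)^*\geq0 .
\]
Since $1/p$ is holomorphic on $\D^n$, $p(T)$ is invertible, and
$\|f(T)\|\leq1$ follows.  Claim \ref{exist} used von Neumann's
inequality only on $\mcP$.  For a rational inner function it therefore
suffices to test the inequality on nilpotent matrices of the single
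size $\prod_j(d_j+1)$.
\end{remark}

\section{Theorem \ref{example}: The example on the tridisk}

Now let $p$ and $q$ be the denominator and numerator in Theorem
\ref{example}.  Read indices modulo $3$, and put $\omega=e^{2\pi i/3}$,
$\lambda=1-\omega$ and $y_j=z_{j+1}z_{j+2}$.  We show that
\begin{equation} \label{six}
|p|^2-|q|^2=\sum_{j=1}^3(1-|z_j|^2)\bigl(|P_j|^2+|Q_j|^2\bigr),
\end{equation}
where
\[
P_j=\lambda-(z_{j+1}-\omega z_{j+2}), \qquad
Q_j=(z_{j+2}-\omega z_{j+1})-\lambda y_j .
\]
Note that
\[
z_jP_j=\lambda z_j-(y_{j+2}-\omega y_{j+1}), \qquad
z_jQ_j=(y_{j+1}-\omega y_{j+2})-\lambda z_1z_2z_3 .
\]

For $v\in\C^3$ let $\hat v_k=\sum_j\omega^{jk}v_j$, $k=0,1,2$.  Since
$|\lambda|^2=3$, the map $v\mapsto\hat v/\lambda$ is unitary.  It sends
$(v_{j+1}-\omega v_{j+2})_j$ to $(\hat v_0,0,-\hat v_2)$ and
$(v_{j+2}-\omega v_{j+1})_j$ to $(\hat v_0,-\hat v_1,0)$.  It therefore
sends
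\[
\begin{aligned}
(P_j)_j&\mapsto(p,\ 0,\ \hat z_2), &
(Q_j)_j&\mapsto(\hat z_0-\hat y_0,\ -\hat z_1-\hat y_1,\ -\hat y_2),\\
(z_jQ_j)_j&\mapsto(-q,\ 0,\ -\hat y_2), \quad &
(z_jP_j)_j&\mapsto(\hat z_0-\hat y_0,\ \hat z_1+\hat y_1,\ \hat z_2).
\end{aligned}
\]
Subtracting the squared norms in the second row from those in the first
gives \eqref{six}.  By Remark \ref{converse}, $f$ is in the Agler
class.  By Claim \ref{lurking} it has a realization of size $6$.
Appending zero polynomials to \eqref{six} gives every larger size,
including $9$.

For the lower bound we follow \cite{gK11}.  Suppose a realization has
$\dim\mcH_1\leq1$.  By Claims \ref{lurking} and \ref{every},
\eqref{holsos} holds with polynomial $F_j$, hence on all of $\C^3$, and
$\|F_1\|=|h|$ for some $h=a+bz_2+cz_3+ez_2z_3$.  Taking $z_1=0$ and
$z_2,z_3\in\T$ gives
\[
|h|^2=|3-z_2-z_3|^2-1
=10-6\operatorname{Re}(z_2+z_3)+2\operatorname{Re}(z_2\bar z_3).
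\]
The Fourier coefficient of $z_2z_3$ shows that $\bar ae=0$.  Replacing
$h$ by $z_2z_3\bar h$ on $\T^2$ if necessary, we may assume $e=0$.
Then $\bar ab=\bar ac=-3$ and $b\bar c=1$, so $|b|=|c|=1$ and $|a|=3$.
The constant term of $|h|^2$ is then $11$ rather than $10$, a
contradiction.  By symmetry $\dim\mcH_j\geq2$ for each $j$, and every
realization has size at least $6$.

\begin{thebibliography}{}

\bibitem[Agler, 1990]{jA90}
Agler, J. (1990).
\newblock On the representation of certain holomorphic functions defined on a
  polydisc.
\newblock In {\em Topics in operator theory: Ernst D. Hellinger memorial
  volume}, volume~48 of {\em Oper. Theory Adv. Appl.}, pages 47--66.
  Birkh\"auser, Basel.

\bibitem[Ball and Kaliuzhnyi-Verbovetskyi, 2014]{BKV14}
Ball, J.~A. and Kaliuzhnyi-Verbovetskyi, D.~S. (2014).
\newblock Rational {C}ayley inner {H}erglotz-{A}gler functions: positive-kernel
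  decompositions and transfer-function realizations.
\newblock {\em Linear Algebra Appl.}, 456:138--156. arXiv:1310.1031.

\bibitem[Ball et~al., 2005]{BSV05}
Ball, J.~A., Sadosky, C., and Vinnikov, V. (2005).
\newblock Scattering systems with several evolutions and multidimensional
  input/state/output systems.
\newblock {\em Integral Equations Operator Theory}, 52(3):323--393.

\bibitem[Bickel and Knese, 2013]{BK13}
Bickel, K. and Knese, G. (2013).
\newblock Inner functions on the bidisk and associated {H}ilbert spaces.
\newblock {\em J. Funct. Anal.}, 265(11):2753--2790. arXiv:1207.2486.

\bibitem[Cole and Wermer, 1999]{CW99}
Cole, B.~J. and Wermer, J. (1999).
\newblock And{\^{o}}'s theorem and sums of squares.
\newblock {\em Indiana Univ. Math. J.}, 48(3):767--791.

\bibitem[Eschmeier et~al., 2000]{EPP00}
Eschmeier, J., Patton, L., and Putinar, M. (2000).
\newblock Carath\'eodory-{F}ej\'er interpolation on polydisks.
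\newblock {\em Math. Res. Lett.}, 7(1):25--34.

\bibitem[Grinshpan et~al., 2017]{GKVW17}
Grinshpan, A., Kaliuzhnyi-Verbovetskyi, D.~S., Vinnikov, V., and Woerdeman,
  H.~J. (2017).
\newblock Rational inner functions on a square-matrix polyball.
\newblock In {\em Harmonic analysis, partial differential equations, Banach
  spaces, and operator theory, Vol.~2}, volume~5 of {\em Assoc. Women Math.
  Ser.}, pages 267--277. Springer. arXiv:1505.05437.

\bibitem[Hartz and Wang, 2026]{HW26}
Hartz, M. and Wang, Y. (2026).
\newblock On the {S}chur-{A}gler norm.
\newblock arXiv:2602.14047.

\bibitem[Knese, 2011]{gK11}
Knese, G. (2011).
\newblock Rational inner functions in the {S}chur-{A}gler class of the
  polydisk.
\newblock {\em Publ. Mat.}, 55(2):343--357. arXiv:1005.5409.

\bibitem[Knese, 2021]{gK21}
Knese, G. (2021).
\newblock Kummert's approach to realization on the bidisk.
\newblock {\em Indiana Univ. Math. J.}, 70(6):2369--2403. arXiv:1907.13191.

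\bibitem[Knese, 2025]{gK25}
Knese, G. (2025).
\newblock Testing von {N}eumann inequalities with nilpotent matrices.
\newblock arXiv:2501.15671.

\bibitem[Kumar and Sampat, 2026]{KS26}
Kumar, P. and Sampat, J. (2026).
\newblock Jordan jet theory: a spectral language for analytic zero-sets and
  factorization.
\newblock arXiv:2612.07345.

\bibitem[Kummert, 1989]{aK89}
Kummert, A. (1989).
\newblock Synthesis of two-dimensional lossless {$m$}-ports with prescribed
  scattering matrix.
\newblock {\em Circuits Systems Signal Process.}, 8(1):97--119.

\end{thebibliography}

\end{document}
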